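\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}[section]
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introdefinition}[introtheorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Representation stability for nonabelian covers\\ of configuration spaces}
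\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg and Farb showed that the $i$-th homology of the ordered configuration space of a surface with boundary is spanned by classes involving at most $2i$ of the points. We prove that a bound of this kind holds, with integer coefficients, for every natural family of covers that cannot detect large Brunnian braids. The covers may be infinite and nonabelian. The theorem applies to:
\begin{itemize}
\item every term of the lower central series and of the derived series of a pure surface braid group;
\item every stage of the tower of iterated mod-$m$ homology covers;
\item the smallest cover that trivializes all local systems of a given rank.
\end{itemize}
We deduce that an irreducible local system with nonzero $i$-th cohomology is pulled back from a number of points bounded in terms of $i$ and the rank. We also prove that every Brunnian braid on more than $2^\ell$ strands lies in the $\ell$-th derived subgroup of the pure braid group, and that this is sharp.
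\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we show that representation stability for the configuration spaces of a surface is inherited by a large class of their covering spaces. This class is closed under passing to the universal abelian cover.

Throughout, a \emph{surface} $S$ is a compact, connected, oriented surface with nonempty boundary, from which finitely many interior points may have been removed. The space $\Conf_n(S)$ of $n$ distinct ordered points in $S$ is aspherical, and its fundamental group is the pure braid group $P_n=P_n(S)$. The homology of a connected cover is therefore the homology of a subgroup of $P_n$.

Place the base points in order along an arc of $\partial S$. For $U\subseteq\{1,\ldots,n\}$ we can delete the strands outside $U$, and we can reinsert them as constant strands. This makes the group $P_U$ of pure braids on the strands $U$ a retract of $P_n$.

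\begin{introdefinition}[{\bf Natural families and their level}]
A sequence of subgroups $K_n\leq P_n$ is a \emph{natural family} if it is preserved by deleting and inserting strands. It has \emph{level $\leq d$} if $K_n$ contains the group
\[B_d=\{\text{braids all of whose subbraids on at most $d$ strands are trivial}\}\leq P_n.\]
\end{introdefinition}

A braid is \emph{Brunnian} if deleting any one strand makes it trivial. The group $B_d$ is generated by the Brunnian braids in the subgroups $P_U$ with $|U|>d$.

For the family $K_n=P_n$, Church--Ellenberg--Farb \cite[Theorem 6.4.3]{CEF} proved that the $i$-th cohomology is an FI$\sharp$-module generated in degree $\leq 2i$. Our main theorem extends this bounded generation to every family of finite level. Set
\[f(d,i)=di(d+i+1).\]

\begin{introtheorem}[{\bf Stability for covers}]
\label{thm:main}
Let $S$ be a surface, and let $K_n\leq P_n(S)$ be a natural family of level $\leq d$, where $d\geq1$. For every commutative ring $k$ and all $i,n\geq0$, the module $H_i(K_n;k)$ is spanned by the images of
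\[H_i(K_n\cap P_U;k)\qquad\text{with }|U|\leq f(d,i).\]
When $i=1$, the subsets with $|U|\leq 2d$ suffice.
\end{introtheorem}

The bound does not depend on $n$, $S$ or $k$. Over a field it says equivalently that $H^i(K_n)$ is spanned by classes pulled back from at most $f(d,i)$ strands.

Theorem~\ref{thm:main} is not a formal consequence of the case $K_n=P_n$. Free groups also admit deletion and insertion of generators, and their homology is spanned by classes involving at most one generator. Yet $[\cdots[[x_1,x_2],x_3],\ldots,x_n]$ is a nonzero class in $H_1([F_n,F_n];\Z)$ that needs all $n$ generators. Nor does the Noetherian property of FI-modules apply. The chains of a regular cover are modules over the group rings $k[P_n/K_n]$, and already the FI-algebra $k[H_1(P_n;\Z)]$ for the disk is not Noetherian.

\para{Examples of families of finite level}
Table~\ref{table} lists families to which Theorem~\ref{thm:main} applies. Each is preserved by every homomorphism $P_n\to P_{n'}$, and so is natural. We verify the bounds on the level in \S\ref{sec:brunnian}.

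\begin{table}[h]
\centering
\begin{tabular}{ll}
\underline{Family $K_n$} & \underline{Level at most}\\[4pt]
1. the $c$-th term $\gamma_c(P_n)$ of the lower central series & $c$\\[2pt]
2. the $\ell$-th derived subgroup $P_n^{(\ell)}$ & $2^\ell$\\[2pt]
3. the $\ell$-th iterate of $K\mapsto [K,K]K^m$, starting from $P_n$ & $2^\ell$\\[2pt]
4. the common kernel of all representations $P_n\to\GL_m(k)$, for $k$ a field & $3m^2$\\[2pt]
5. the intersection of all subgroups of index at most $m$ & $3m^2$
\end{tabular}
\caption{Natural families of finite level}
\label{table}
\end{table}

\para{Brunnian braids and the derived series}
Entries 2 and 3 come from the following theorem.

\begin{introtheorem}[{\bf Taking commutators at most doubles the level}]
\label{thm:derived}
For every surface and every $d\geq1$ we have $B_{2d}\leq[B_d,B_d]$. In particular, if $n>2^\ell$ then every Brunnian braid on $n$ strands lies in $P_n^{(\ell)}$. When $S$ is a disk, this conclusion fails for every $n$ with $2\leq n\leq 2^\ell$.
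\end{introtheorem}

\para{Polynomiality}
For finite covers we obtain the analogue of \cite[Theorem 1.9]{CEF}, torsion included.

\begin{introcorollary}[{\bf Polynomiality of integral homology}]
\label{cor:poly}
Let $K_n$ be a natural family of finite-index subgroups of level $\leq d$. Fix $i$. There are finitely generated abelian groups $W_a$ such that
\[H_i(K_n;\Z)\simeq\bigoplus_{a\leq f(d,i)}W_a^{\oplus\binom na}\qquad\text{for all }n\geq0.\]
Thus the rank of $H_i(K_n;\Z)$, and the number of its cyclic summands of each prime power order, are polynomials in $n$.
\end{introcorollary}

If one iterates the mod-$p$ homology cover of a wedge of $n$ circles, each step adds a storey to a tower of exponentials. Although $P_n$ is built from free groups, this does not happen for configuration spaces.

\begin{introcorollary}
\label{cor:tower}
Let $p$ be prime. The $\ell$-th iterated mod-$p$ homology cover of $\Conf_n(S)$ has $p^{q(n)}$ sheets for all $n\geq 0$, where $q$ is a polynomial of degree at most $2^\ell$.
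\end{introcorollary}

\para{Twisted cohomology}
The next theorem concerns one representation of one group. It assumes no compatible sequence of coefficients, and the image may be infinite.

\begin{introtheorem}[{\bf Local systems with cohomology involve few points}]
\label{thm:twisted}
Let $E$ be an irreducible $m$-dimensional representation of $P_n(S)$ over any field. If $H^i(P_n(S);E)\neq0$, then $E$ factors through the deletion map $P_n\to P_U$ for some $U$ with $|U|\leq f(3m^2,i)$.
\end{introtheorem}

\para{Outline of the proof}
Theorem~\ref{thm:main} reduces to the case $K_n=B_d$. The group $B_{d-1}/B_d$ acts on $H_i(B_d)$, and it is a product of Brunnian groups, one for each set of $d$ strands. The main step is Theorem~\ref{thm:annihilator}. It says that if $z_1,\ldots,z_{2i+1}$ are Brunnian braids on disjoint sets of $d$ strands, then $\prod(z_j-1)$ annihilates $H_i(B_d)$. This allows us to freeze a bounded set of strands. Doing so punctures the surface and lowers $d$ by one.

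The induction therefore involves complicated surfaces even when $S$ is a disk. On such surfaces, braids on disjoint sets of strands need not commute. We overcome this by showing that Brunnian braids are products of Brunnian braids supported in disks.

\para{What is not proved}
For the disk, the best bound in Theorem~\ref{thm:main} is at least $2di$ (Proposition~\ref{pr:lower}). So our bound is sharp for $i=1$, but we do not determine the best bound for $i\geq2$. We do not compute the polynomials above, and we do not treat closed surfaces.

\para{Relation with other work}
\begin{itemize}
\item The closest published results that we know concern abelian covers for the disk, in homological degree one. Cohen--Suciu computed the Chen groups \cite{CS1} and studied the first characteristic variety \cite{CS2}. Kordek--Margalit \cite{KM} proved representation stability for the first rational homology of the level $4$ braid group, which is the case $\ell=1$, $m=2$ of entry 3. In these works the answers are governed by sets of at most four strands.
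\item Miller--Tosteson \cite{MT} proved representation stability in all degrees for Milnor fibers of pure braid groups. These correspond to cyclic covers that are not preserved by deleting strands.
\item The groups $B_d$ for the disk were studied by Stanford \cite{St}. We use the description of Brunnian braids on surfaces due to Bardakov--Mikhailov--Vershinin--Wu \cite{BMVW}. Proposition~\ref{pr:local} is close to their results on normal generators.
\item The idea of annihilating homology by means of a highly connected complex whose stabilizers contain central elements is taken from Gaifullin's work on Torelli groups \cite{Ga}. Lemma~\ref{lem:central} is a version in several variables in which each factor occurs only once. The vertex replacement in Proposition~\ref{pr:disks} follows an argument of Bux--Fluch--Marschler--Witzel--Zaremsky \cite{BFMWZ}, which they credit to Putman.
\end{itemize}

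\section{Supports and degree: basic properties}

In this section we fix notation for braid groups and set up the bookkeeping for the strands that a homology class involves. Homology has coefficients in a fixed commutative ring $k$ unless we say otherwise.

\subsection{Surface braid groups}

Let $V$ be the finite set of base points, and write $P=P_V(S)$. For $U\subseteq V$ let $\rho_U\colon P\to P_U$ be the deletion map. Let $\eps_U\colon P\to P$ be $\rho_U$ followed by insertion. Then $\eps_V=\mathrm{id}$ and $\eps_U\eps_W=\eps_{U\cap W}$. We will use the normal subgroups
\[N_v=\ker\rho_{V-v},\qquad N_I=\bigcap_{v\in I}N_v,\qquad B_d=\bigcap_{|U|\leq d}\ker\rho_U.\]
They are preserved by every $\eps_U$. We have $[N_I,N_J]\leq N_{I\cup J}$. Also $\rho_U(N_I)=1$ unless $I\subseteq U$, so $N_I\leq B_{|I|-1}$. The Brunnian subgroup of $P$ is $N_V$.

We recall three standard facts; see \cite{FM,PR}.
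\begin{enumerate}
\item[(B1)] Slide the base points into the interior along a collar. Then $P$ becomes the group of mapping classes of $(S,V)$ that fix $\partial S$ and $V$ pointwise and are trivial once $V$ is forgotten. It is torsion-free.
\item[(B2)] For $H\subseteq V$, slide the points of $H$ into the interior. The Fadell--Neuwirth fibration identifies $\ker\rho_H$ with $P_{V-H}(S-H)$, and it identifies $\eps_{H\cup W}$ with $\eps_W$. In particular $N_v$ is the group of pushes of the point $v$, and $N_I$ is the Brunnian subgroup of $P_I(S-(V-I))$ when $I\neq\emptyset$.
\item[(B3)] Let $D$ be a \emph{disk}, by which we mean a smooth closed disk in the interior of $S$ whose boundary misses the marked points. Put $U=D\cap V$. The pure braid group $P(D)=P_U(D)$ injects into $P_U(S)$, and hence into $P$.
\end{enumerate}
We write $\Brun(D)$ for the Brunnian subgroup of $P(D)$. It is contained in $N_{D\cap V}$.

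\subsection{$V$-groups and their degree}

\begin{definition}[{\bf $V$-groups}]
A \emph{$V$-group} is a group $\Gamma$ with endomorphisms $\eps_U$, for $U\subseteq V$, such that $\eps_V=\mathrm{id}$ and $\eps_U\eps_W=\eps_{U\cap W}$. Its \emph{degree} $\deg\Gamma$ is the least $d\geq0$ with $\bigcap_{|U|\leq d}\ker\eps_U=1$. A \emph{$V$-module} is an abelian $V$-group.
\end{definition}

The homology of a $V$-group is a $V$-module. As for FI$\sharp$-modules \cite[\S4.1]{CEF}, the commuting idempotents split a $V$-module as
\[M=\bigoplus_{U\subseteq V}M^U,\]
where $\eps_W$ is the identity on $M^U$ if $U\subseteq W$ and is zero otherwise. Thus $\deg M\leq d$ if and only if $M^U=0$ whenever $|U|>d$, if and only if $M=\sum_{|U|\leq d}\eps_UM$. The functors $M\mapsto M^U$ are exact, so a bound on the degree of $V$-modules passes to subquotients and extensions. Degree is subadditive under tensor products.

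For $H\subseteq V$, the endomorphisms $\eps_{H\cup W}$ make a $V$-group into a $(V-H)$-group. We denote the resulting degree by $\deg_H$. For a $V$-module,
\begin{equation}
\label{eq:relative}
\deg_HM\leq\deg M\leq\deg_HM+|H|.
\end{equation}

For a $V$-group $\Gamma$ set $\Gamma_a=\bigcap_{|U|\leq a}\ker\eps_U$, with $\Gamma_{-1}=\Gamma$, and set $\Gamma^U=\eps_U\Gamma\cap\Gamma_{|U|-1}$. For $\Gamma=P$ we have $\Gamma_a=B_a$, and $P^U$ is the Brunnian subgroup of $P_U$.

\begin{lemma}
\label{lem:layers}
The map $\gamma\mapsto(\eps_U\gamma)_U$ induces an isomorphism
\[\Gamma_{a-1}/\Gamma_a\simeq\prod_{|U|=a}\Gamma^U.\]
On the factor $\Gamma^U$, the map $\eps_W$ is the identity if $U\subseteq W$ and is trivial otherwise. The group $\Gamma_a$ is generated by the $\Gamma^U$ with $|U|>a$.
\end{lemma}

\begin{proof}
The map is a homomorphism on $\Gamma_{a-1}$ with kernel $\Gamma_a$. For $\gamma\in\Gamma^U$ we have $\eps_W\gamma=\eps_{U\cap W}\gamma$, which is $\gamma$ if $U\subseteq W$ and is $1$ otherwise. This proves surjectivity and the second claim. The last claim follows because $\Gamma_{|V|}=1$.
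\end{proof}

\begin{proposition}
\label{pr:degree}
Let $\Gamma$ be a $V$-group of degree $\leq d$. Let $M$ be a $V$-module with a $\Gamma$-action such that $\eps_U(\gamma m)=\eps_U(\gamma)\eps_U(m)$. Then $\deg H_p(\Gamma;M)\leq\deg M+dp$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:layers}, $\Gamma$ has a finite subnormal series of sub-$V$-groups whose quotients are the groups $\Gamma^U$ with $|U|\leq d$. By the Hochschild--Serre spectral sequence we may assume that $\Gamma=\Gamma^U$.

For $p=0$ the homology is a quotient of $M$. For $p\geq1$, note that the maps $\eps_{U\cup W}$ are the identity on $\Gamma$. So the splitting of $M$ as a $(V-U)$-module is $\Gamma$-equivariant, and it induces the corresponding splitting of $H_p(\Gamma;M)$. Hence $\deg_UH_p(\Gamma;M)\leq\deg_UM$, and \eqref{eq:relative} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:extension}
Let $K$ be a normal sub-$V$-group of a $V$-group $G$, with $\deg G/K\leq d$. Then
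\begin{align}
\deg H_i(G)&\leq\max_{j\leq i}\big(\deg H_j(K)+d(i-j)\big),\label{eq:up}\\
\deg \big(H_i(K)_{G/K}\big)&\leq\max\Big(\deg H_i(G),\ \max_{j<i}\big(\deg H_j(K)+d(i-j+1)\big)\Big).\label{eq:down}
\end{align}
\end{corollary}

\begin{proof}
The spectral sequence $E^2_{pq}=H_p(G/K;H_q(K))\Rightarrow H_{p+q}(G)$ consists of $V$-modules, so Proposition~\ref{pr:degree} gives \eqref{eq:up}. For \eqref{eq:down}, the coinvariants $E^2_{0i}$ have a filtration whose quotients are a submodule of $H_i(G)$ and subquotients of the terms $E^2_{i-j+1,j}$ with $j<i$.
\end{proof}

\section{Brunnian braids: local generation and the derived series}
\label{sec:brunnian}

In this section we show that Brunnian braids are generated inside disks. We then use this to verify Table~\ref{table}.

\subsection{Local generation}

\begin{theorem}[{\cite[Theorem 1.1]{BMVW}}]
\label{thm:BMVW}
Let $n\geq2$. For $j<n$ let $R_j\leq P_n(S)$ be the normal closure of the Dehn twist about a disk containing exactly the marked points $j$ and $n$. The Brunnian subgroup of $P_n(S)$ is
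\[\prod_{\sigma}\big[\cdots[R_{\sigma(1)},R_{\sigma(2)}],\ldots,R_{\sigma(n-1)}\big],\]
where $\sigma$ runs over the permutations of $\{1,\ldots,n-1\}$. For $n=2$ this product means $R_1$.
\end{theorem}

By (B2) this theorem describes every $N_I$ with $|I|\geq2$. Since $R_j\leq N_j\cap N_n$, it gives
\begin{equation}
\label{eq:BMVW}
N_I\leq\gamma_{|I|-1}(P)\quad\text{if }|I|\geq2,\qquad\qquad N_I\leq\prod_{j\in I}[N_{I-j},N_j]\quad\text{if }|I|\geq3.
\end{equation}
By Lemma~\ref{lem:layers}, the first inclusion shows that $B_c\leq\gamma_c(P)$. This is entry 1 of Table~\ref{table}.

\begin{proposition}[{\bf Local generation}]
\label{pr:local}
If $|I|\geq2$, then $N_I$ is generated by the subgroups $\Brun(D)$, where $D$ runs over the disks with $D\cap V=I$.
\end{proposition}

\begin{proof}
These subgroups generate a normal subgroup $\Lambda$ of $P$ contained in $N_I$. We induct on $|I|$, the case $|I|=2$ being part of Theorem~\ref{thm:BMVW}. Let $|I|\geq3$. By \eqref{eq:BMVW} it suffices to show that $N_{I-j}$ and $N_j$ commute modulo $\Lambda$ for each $j\in I$. By induction we need only consider $x\in\Brun(D)$ with $D\cap V=I-j$.

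Choose a disk $D'$ containing $D$ in its interior, with $D'\cap V=I$. By van Kampen's theorem, $N_j=\pi_1(S-(V-j),j)$ is generated by loops in $S-D$ and loops in $D'$. The push along a loop of the first kind commutes with $x$. If $y$ is the push along a loop of the second kind, then $[x,y]\in\Brun(D')$, since deleting a strand of $D'$ kills either $x$ or $y$. So $x$ centralizes $N_j$ modulo $\Lambda$.
\end{proof}

\subsection{The derived series}

\begin{proposition}
\label{pr:double}
For $d\geq1$ we have $B_{2d}\leq[B_d,B_d]$.
\end{proposition}

\begin{proof}
The group $B_{2d}$ is generated by the $P^U$ with $|U|>2d$, and inserting strands preserves $B_d$. So we may assume that $|V|\geq2d+1$, and we must show that $N_V$ is trivial in $\overline P=P/[B_d,B_d]$. By \eqref{eq:BMVW}, this follows from the case $|J|=1$ of the claim
\[N_{V-J}\text{ and }N_J\text{ commute in }\overline P\qquad\text{whenever }1\leq|J|\leq d.\]

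We prove the claim by downward induction on $|J|$. Put $I=V-J$, so that $|I|\geq d+1\geq 2$. For each $v\in I$, the groups $N_I$ and $N_{J\cup v}$ commute in $\overline P$. If $|J|=d$, this is because both lie in $B_d$. If $|J|<d$, it follows from the claim for $J\cup v$, since $N_I\leq N_{I-v}$.

By Proposition~\ref{pr:local}, it suffices to show that $x\in\Brun(D)$ commutes in $\overline P$ with each $y\in N_J$, where $D\cap V=I$. Join $D$ to $\partial S$ by an arc missing $V$. Let $S'$ be the complement of a thin open neighborhood of $D$ and this arc. The inclusion $S'\subset S$ is isotopic relative to $J$ to a diffeomorphism. So there is a Brunnian braid $y'\in P_J(S')\leq P$ with $\rho_J(y')=\rho_J(y)$. This braid lies in $N_J$ and commutes with $x$.

It remains to treat $w=y^{-1}y'\in N_J$, which satisfies $\eps_J(w)=1$. For $v\in I$ we have $w\in\eps_{V-v}(w)N_{J\cup v}$ and $\eps_{V-v}(w)\in N_J$. Deleting the strands of $I$ one at a time therefore gives
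\[w\in\prod_{v\in I}N_{J\cup v}.\]
We showed above that this group commutes with $x$ in $\overline P$.
\end{proof}

Starting from $B_1\leq P$, we obtain $B_{2^\ell}\leq P^{(\ell)}$. This gives entries 2 and 3 of Table~\ref{table}. It also gives all of Theorem~\ref{thm:derived} except its last sentence, which we prove in \S\ref{ss:lower}.

\subsection{Linear representations}

\begin{proposition}
\label{pr:linear}
Every $m$-dimensional representation of $P$ over a field is trivial on $B_{3m^2}$.
\end{proposition}

\begin{proof}
Let $G_1,\ldots,G_s$ be pairwise commuting nonabelian subgroups of $\GL_m$. The centralizer of $G_1,\ldots,G_t$ in the matrix algebra contains $G_{t+1}$, while the centralizer of $G_1,\ldots,G_{t+1}$ does not. These centralizers are nonzero subspaces, so $s<m^2$.

Let $|U|\geq3m^2$. Choose $m^2$ disjoint disks, each containing exactly three marked points, all in $U$. Their braid groups commute, so one of them, say $P(D)$, has abelian image. By \eqref{eq:BMVW}, the representation kills $\Brun(D)$. The group $P$ acts transitively on isotopy classes of disks meeting $V$ in $I=D\cap V$. So by Proposition~\ref{pr:local} the representation kills $N_I$, which contains $P^U$. Now apply Lemma~\ref{lem:layers}.
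\end{proof}

This gives entry 4 of Table~\ref{table}. Applied to permutation representations, it gives entry 5.

\section{Complexes of disks and an annihilator for homology}

Fix $d\geq2$. By Lemma~\ref{lem:layers}, the deletion maps identify
\[B_{d-1}/B_d\simeq\prod_{|U|=d}P^U,\]
and this group acts on $H_*(B_d)$ by conjugation. In this section we find a relation satisfied by this action.

\subsection{Central elements in stabilizers}

Let $1\to K\to G\to\Z^r\to1$ be an exact sequence of groups. Write $\bar g$ for the image of $g\in G$. Let $t_j$ be the operator by which the $j$-th basis vector of $\Z^r$ acts on $H_*(K)$.

\begin{lemma}
\label{lem:central}
Let $G$ act on a simplicial complex $X$. Suppose that each vertex $x$ has a type in $\{1,\ldots,r\}$ and an element $c_x\in G$, such that:
\begin{enumerate}
\item[\rm(i)] types are $G$-invariant, and the vertices of a simplex have distinct types;
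\item[\rm(ii)] if $x$ has type $j$ then $\bar c_x$ is the $j$-th basis vector, and $c_{gx}=gc_xg^{-1}$ for all $g\in G$;
\item[\rm(iii)] $c_x$ fixes $x$ and every vertex adjacent to $x$.
\end{enumerate}
If $\widetilde H_q(X;\Z)=0$ for all $q<i$, then $(t_1-1)\cdots(t_r-1)$ annihilates $H_i(K)$.
\end{lemma}

\begin{proof}
For a nonempty simplex $\tau$, let $C_\tau$ be the group generated by the $c_x$ with $x\in\tau$. By (ii) and (iii) these elements commute. By (i), $C_\tau$ maps isomorphically onto a coordinate subgroup $\overline C_\tau\leq\Z^r$.

Let $\mathcal T$ be the category whose objects are triples $(\tau,\sigma,a)$, with $\tau\subseteq\sigma$ nonempty simplices and $a\in\Z^r$. A morphism $(\tau,\sigma,a)\to(\tau',\sigma',a')$ is an element $g\in G$ with
\begin{equation}
\label{eq:morphism}
g\tau\subseteq\tau'\subseteq\sigma'\subseteq g\sigma\qquad\text{and}\qquad a'=a+\bar g.
\end{equation}
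The poset of pairs $\tau\subseteq\sigma$ is a subdivision of $X$. Hence the classifying space of $\mathcal T$ is the Borel construction
\[EG\times_G(|X|\times\Z^r)=EG\times_K|X|.\]
The group $\Z^r$ acts on $\mathcal T$ by translating $a$. Up to inversion, this is the action by deck transformations. The hypothesis on $X$ implies that $H_i(\mathcal T)\to H_i(K)$ is surjective. Since $t_j^{-1}-1$ is a unit multiple of $t_j-1$, it suffices to show that $\prod(t_j-1)$ annihilates $H_*(\mathcal T)$.

Define a second category $\mathcal C$. Its objects are triples $(\tau,\sigma,a)$ with $a\in\Z^r/\overline C_\tau$. Its morphisms are cosets $C_{\tau'}g$ satisfying \eqref{eq:morphism}, where the equation is now read modulo $\overline C_{\tau'}$. This condition is well defined, because $\overline C_\tau\leq\overline C_{\tau'}$ and $C_{\tau'}$ fixes $g\sigma$ pointwise. Composition is well defined because $hC_{\tau'}h^{-1}=C_{h\tau'}$.

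The projection $\mathcal T\to\mathcal C$ is $\Z^r$-equivariant and surjective on objects. It is fully faithful, since each coset as above contains exactly one element satisfying $a'=a+\bar g$ in $\Z^r$. So $H_*(\mathcal T)\simeq H_*(\mathcal C)$ equivariantly.

Consider a chain of morphisms in $\mathcal C$ starting at $(\tau,\sigma,a)$, and let $j$ be a type occurring in $\tau$. Then $j$ occurs in the first entry of every object of the chain, so $t_j$ fixes the chain. Thus $\prod(t_j-1)$ is zero on the chain complex of the nerve of $\mathcal C$.
\end{proof}

\subsection{Disks of prescribed types}

Let $U_1,\ldots,U_r$ be disjoint finite sets of interior points of $S$, each with at least two elements. Let $D_j$ be a disk containing $U_j$ in its interior; we impose no condition on how $D_j$ meets the other points or disks. Let $O$ be a finite disjoint union of points and disks in the interior of $S$, missing $\bigcup U_j$. We call $O$ the \emph{obstacle}.

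\begin{definition}[{\bf Admissible disks}]
A disk $D\subset S-O$ is \emph{admissible of type $j$} if it meets $U_1\cup\cdots\cup U_r$ exactly in $U_j$ and is isotopic to $D_j$ in $S$ relative to $U_j$. Let $Y$ be the simplicial complex whose simplices are the sets of pairwise disjoint admissible disks.
\end{definition}

The vertices of $Y$ are actual disks, not isotopy classes. The isotopy in the definition may cross the obstacle and the points of the other sets.

\begin{proposition}
\label{pr:disks}
If $r\geq2i+1$, then $\widetilde H_q(Y;\Z)=0$ for all $q<i$.
\end{proposition}

\begin{proof}
We induct on $i$, for all choices of the data. Admissible disks of each type exist: shrink $D_j$ to a thin neighborhood of an arc through $U_j$, and push that arc off $O$ and the other points. This proves the case $i=0$.

Let $i\geq1$, and let $c$ be a reduced $q$-cycle with $0\leq q<i$. For a vertex $D$ of $c$ we can write
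\[c=D*a+b,\]
where neither $a$ nor $b$ involves $D$. Then $a$ is a reduced $(q-1)$-cycle whose vertices are disjoint from $D$.

\para{Removing the disks of type $1$}
Suppose that $D$ has type $1$. Then $a$ lies in the complex for the types $2,\ldots,r$ and the obstacle $O\cup D$. By induction $a=\partial e$ in that complex, and $c+\partial(D*e)=b+e$. This removes $D$ without introducing any vertex of type $1$. So we may assume that $c$ has no vertex of type $1$.

\para{Clearing an arc}
Inside an admissible disk of type $1$, choose an embedded arc $T$ that contains $U_1$ and has its endpoints in $U_1$. Choose it transverse to the boundaries of the vertices of $c$. Its thin neighborhoods are admissible of type $1$. If no vertex of $c$ meets $T$, then $c$ lies in the link of such a neighborhood, and so is a boundary. Otherwise we reduce the sum, over the vertices $D$ of $c$, of the number of components of $D\cap T$.

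Walk along $T$ from one end until you first meet a vertex $D$ of $c$, say of type $j$. Continue until you first leave $D$, and let $\alpha$ be the part of $T$ traversed. No vertex of $c$ disjoint from $D$ meets $\alpha$. Let $N$ be a thin neighborhood of $\alpha$. After smoothing corners, $D\cup N$ is a disk. It misses $O$, the vertices of $a$, and the sets $U_l$ with $l\neq1,j$.

The band $D\cap N$ crosses $\alpha$. Push this band back along $\alpha$ and over its initial point, staying within $N$. We obtain a disk $D'\subset D\cup N$ that misses $U_1$ and meets $T$ in one fewer component. This isotopy crosses points of $U_1$ only, so $D'$ is admissible of type $j$.

The cycle $a$ lies in the complex for the $r-2$ types other than $1$ and $j$, with obstacle $O\cup D\cup N\cup U_1$. By induction $a=\partial e$ in that complex. Both $D$ and $D'$ are joined to every simplex of $e$, so $c$ is homologous to $D'*a+b$. This cycle has fewer intersections with $T$, which completes the proof.
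\end{proof}

\subsection{The annihilator}

\begin{theorem}[{\bf Disjoint Brunnian braids annihilate homology}]
\label{thm:annihilator}
Let $d\geq2$ and $r=2i+1$. Let $U_1,\ldots,U_r\subseteq V$ be pairwise disjoint sets of size $d$, and let $z_j\in P^{U_j}\leq B_{d-1}/B_d$. Then
\[(z_1-1)\cdots(z_r-1)\,H_i(B_d)=0.\]
\end{theorem}

\begin{proof}
The case $i=0$ is trivial, so assume that $r\geq3$. The factors $P^{U_j}$ commute with one another in $B_{d-1}/B_d$, and $zz'-1=z(z'-1)+(z-1)$. By Proposition~\ref{pr:local}, applied to $P_{U_j}(S)$, we may therefore assume that $z_j\in\Brun(D_j)$ for a disk $D_j$ in $(S,U_j)$. We may also assume that $z_j\neq1$. By (B1), the $z_j$ then generate a copy of $\Z^r$. Let $G\leq B_{d-1}$ be its preimage, so that $G/B_d=\Z^r$.

\para{The complex}
Form $Y$ using the disks $D_j$ and the obstacle $V-\bigcup U_j$. Let $X$ be the complex whose vertices are the isotopy classes relative to $V$ of admissible disks, and whose simplices are the sets of classes with disjoint representatives.

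The map $Y\to X$ has a section. Indeed, give $S-V$ a complete hyperbolic metric with geodesic boundary. Since $d\geq2$ and $r\geq3$, the boundary of an admissible disk is neither trivial nor peripheral. Choose the representative disk with geodesic boundary. For adjacent vertices these geodesics are disjoint. The disks cannot be nested, since they contain disjoint nonempty sets of marked points, so they are disjoint too. Proposition~\ref{pr:disks} now gives $\widetilde H_q(X;\Z)=0$ for $q<i$.

For $g\in G$, the braid $\rho_{U_j}(g)$ is a power of $z_j$, and so preserves $D_j$. Thus $G$ acts on $X$ and preserves types.

\para{The central elements}
Let $x=[D]$ be a vertex of type $j$. Since $D$ is isotopic to $D_j$ relative to $U_j$, fact (B3) gives a unique $c_x\in\Brun(D)$ with $\rho_{U_j}(c_x)=z_j$. This element lies in $N_{U_j}$. So it lies in $B_{d-1}$, and $\rho_U(c_x)=1$ for every other set $U$ of size $d$. Hence $c_x\in G$, and its image in $\Z^r$ is $z_j$.

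For $g\in G$, the element $gc_xg^{-1}$ lies in $\Brun(gD)$. Its image under $\rho_{U_j}$ is $z_j$, because $\rho_{U_j}(g)$ commutes with $z_j$. By uniqueness $gc_xg^{-1}=c_{gx}$. Finally, $c_x$ is supported in $D$, so it fixes $x$ and all adjacent vertices. Lemma~\ref{lem:central} applies.
\end{proof}

\section{Bounding the degree of the homology of a cover}

In this section we prove Theorem~\ref{thm:main}. We will use the identities
\begin{equation}
\label{eq:f}
f(d,i)-f(d,i-1)=d(d+2i),\qquad f(d,i)-f(d-1,i)=i(2d+i).
\end{equation}
The first implies that
\begin{equation}
\label{eq:fmono}
f(d,j)+d(i-j)\leq f(d,i)\qquad\text{for }0\leq j\leq i.
\end{equation}

\subsection{The groups $B_d$}

The case $d=1$ concerns an orbit configuration space, whose homology is well understood \cite{CKX}. We include the short argument.

\begin{lemma}
\label{lem:base}
We have $\deg H_i(B_1)\leq2i$.
\end{lemma}

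\begin{proof}
The group $B_1$ is the fundamental group of the space of $V$-tuples in the universal cover of the interior of $S$ whose images in $S$ are distinct. Forgetting a point $v$ is a fibration over the corresponding space for $V-v$. The fiber $F$ is a plane with all lifts of the other points removed.

The group $H_1(F;\Z)$ has a basis of small loops around these lifts. The monodromy fixes each lift and the orientation, so it acts trivially. The map $\rho_{\{v,w\}}$ induces the projection onto the span of the loops around the lifts of $w$. Hence $\deg H_1(F;\Z)\leq2$. The fiber has no homology above degree $1$, so the lemma follows from the Hochschild--Serre spectral sequence by induction on $|V|$.
\end{proof}

\begin{theorem}
\label{thm:Bd}
For every surface $S$, every $V$, and all $d\geq1$ and $i\geq0$, we have $\deg H_i(B_d)\leq f(d,i)$.
\end{theorem}

\begin{proof}
We induct on $d$, for all surfaces at once, and for fixed $d$ we induct on $i$. The case $d=1$ is Lemma~\ref{lem:base}, and the case $i=0$ is trivial. Let $d\geq2$ and $i\geq1$, and put $M=H_i(B_d)$.

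\para{Freezing a set of strands}
For $H\subseteq V$, define
\[Z_H=\prod_{|U|=d,\ U\cap H=\emptyset}P^U\ \leq\ B_{d-1}/B_d.\]
We claim that the coinvariants satisfy
\begin{equation}
\label{eq:coinv}
\deg_HM_{Z_H}\leq f(d,i)-2di.
\end{equation}

Let $G_H\leq B_{d-1}$ be the preimage of $Z_H$. It consists of the braids killed by $\rho_U$ whenever $|U|<d$, and whenever $|U|=d$ and $U$ meets $H$. Each such $U$ has at most $d-1$ elements outside $H$. So $G_H$ contains the normal subgroup
\[B'=\bigcap_{W\subseteq V-H,\ |W|\leq d-1}\ker\rho_{H\cup W}.\]
By (B2), $B'$ is the group $B_{d-1}$ for the surface $S-H$ and the strands $V-H$. By induction on $d$, we have $\deg_HH_j(B')\leq f(d-1,j)$ for all $j$.

We also have $\deg_H(G_H/B')\leq d-1$. Indeed, if $|W|\leq d-1$ and $\eps_{H\cup W}(g)\in B'$, then $\rho_{H\cup W}(g)=1$. Therefore \eqref{eq:up} and \eqref{eq:fmono} give
\[\deg_HH_i(G_H)\leq f(d-1,i).\]
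Now apply \eqref{eq:down} to $B_d\leq G_H$, whose quotient $Z_H$ has degree at most $d$. By induction on $i$, together with \eqref{eq:relative} and \eqref{eq:fmono}, we obtain
\[\deg_HM_{Z_H}\leq\max\big(f(d-1,i),\ f(d,i-1)+2d\big).\]
Since $d\geq2$, the identities \eqref{eq:f} show that this is at most $f(d,i)-2di$. This proves \eqref{eq:coinv}.

\para{Filtering $M$}
Let $M_s\subseteq M$ be the sum of the submodules $(z_1-1)\cdots(z_s-1)M$, where $z_j\in P^{U_j}$ and $U_1,\ldots,U_s$ are pairwise disjoint sets of size $d$. Each $\eps_W$ sends $z_j$ to $z_j$ or to $1$, so the $M_s$ are sub-$V$-modules. By Theorem~\ref{thm:annihilator},
\[M=M_0\supseteq M_1\supseteq\cdots\supseteq M_{2i+1}=0.\]

Fix $s\leq2i$ and $z_1,\ldots,z_s$ as above, and put $H=U_1\cup\cdots\cup U_s$. If $U$ has size $d$ and misses $H$, and $z\in P^U$, then $(z_1-1)\cdots(z_s-1)(z-1)M\subseteq M_{s+1}$. So multiplication by $(z_1-1)\cdots(z_s-1)$ induces a map
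\[M_{Z_H}\longrightarrow M_s/M_{s+1}.\]
This map commutes with $\eps_W$ when $W\supseteq H$, and its image is killed by $\eps_W$ otherwise. The image is thus a sub-$V$-module. By \eqref{eq:coinv} and \eqref{eq:relative}, its degree is at most
\[f(d,i)-2di+|H|\leq f(d,i).\]
These images span $M_s/M_{s+1}$, so $\deg M\leq f(d,i)$.
\end{proof}

\subsection{General families}

\begin{corollary}
\label{cor:K}
Let $K\leq P$ be a sub-$V$-group containing $B_d$, where $d\geq1$. Then $\deg H_i(K)\leq f(d,i)$ for all $i$, and $\deg H_1(K)\leq2d$.
\end{corollary}

\begin{proof}
The quotient $K/B_d$ has degree at most $d$. So the first claim follows from Theorem~\ref{thm:Bd}, \eqref{eq:up} and \eqref{eq:fmono}. For the second, $K$ is generated by the subgroups $K^U$ by Lemma~\ref{lem:layers}. The image of $K^U$ lies in $H_1(K)^U$. If $|U|>2d$, then $K^U\leq B_{2d}\leq[K,K]$ by Proposition~\ref{pr:double}.
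\end{proof}

Each member $K$ of a natural family is a sub-$V$-group, and $\eps_U$ retracts $K$ onto $K\cap P_U$. So Corollary~\ref{cor:K} proves Theorem~\ref{thm:main}.

\section{Applications: finite covers and local systems}

In this section we deduce the remaining results of the introduction.

\subsection{Finite covers}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $W_a=H_i(K_a;\Z)^{\{1,\ldots,a\}}$. Deletion and insertion identify $H_i(K_n;\Z)^U$ with $W_{|U|}$. By Corollary~\ref{cor:K}, $W_a=0$ for $a>f(d,i)$. Each $W_a$ is finitely generated, because a finite cover of $\Conf_a(S)$ has the homotopy type of a finite complex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
Let $K_n(s)$ be the group at the $s$-th stage of the tower, so that $K_n(0)=P_n$. Then
\[q(n)=\sum_{s<\ell}\dim H_1(K_n(s);\F_p).\]
The family $K_n(s)$ has level at most $2^s$. By Corollary~\ref{cor:K} and the previous argument, the $s$-th summand is a polynomial of degree at most $2^{s+1}$.
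\end{proof}

\subsection{Local systems}

By Proposition~\ref{pr:linear}, the following result implies Theorem~\ref{thm:twisted}.

\begin{theorem}
Let $E$ be a finite-dimensional irreducible representation of $P$ over a field $k$. Suppose that $B_d$ acts trivially, where $d\geq1$. If $H^i(P;E)\neq0$, then $E$ factors through $\rho_U$ for some $U$ with $|U|\leq f(d,i)$.
\end{theorem}

\begin{proof}
We may assume that $E$ is nontrivial. Let $\Delta$ be the collection of sets $U\subseteq V$ for which $N_U$ acts nontrivially, where $N_\emptyset=P$. This is a simplicial complex whose faces have at most $d$ elements. For any $U$, the group $\ker\rho_U$ is generated by the $N_v$ with $v\notin U$. So it suffices to show that $\Delta$ has at most $f(d,i)$ vertices.

Put $K=\bigcap_{U\in\Delta}\ker\rho_U$ and $\Gamma=P/K$. Then $K$ is a normal sub-$V$-group containing $B_d$. We have $K^U=1$ for $U\in\Delta$, and $K^U\leq N_U$ for all $U$. So $K$ acts trivially on $E$, by Lemma~\ref{lem:layers}.

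For a maximal face $U$, let $A_U$ be the image of $N_U$ in $\Gamma$. The map $\rho_W$ kills $A_U$ for every face $W\neq U$. Hence $\rho_U$ is injective on $A_U$, and the normal subgroups $A_U$ generate their direct product. By Clifford's theorem $E$ is semisimple over $A_U$, and by irreducibility it has no $A_U$-invariants. So some element $a_U$ of the augmentation ideal of $k[A_U]$ acts as the identity on $E$.

By the Hochschild--Serre spectral sequence, there are $p+q=i$ with
\[H^p(\Gamma;\Hom_k(H_q(K),E))\neq0.\]
By Corollary~\ref{cor:K}, the $\Gamma$-module $H_q(K)$ embeds in the sum of the modules $H_q(\rho_TK)$ with $|T|\leq f(d,q)$. It therefore has a finite filtration in which each quotient embeds in one summand. So for some such $T$ there is a $\Gamma$-module $L$, on which $P$ acts through $\rho_T$, with
\[H^p(\Gamma;\Hom_k(L,E))\neq0.\]

Let $U_1,\ldots,U_s$ be the maximal faces not contained in $T$. Each $A_{U_j}$ acts trivially on $L$, so $a_{U_j}$ acts as the identity on $\Hom_k(L,E)$. It also acts as the identity on the cohomology of $A_{U_1}\times\cdots\times A_{U_{j-1}}$ with these coefficients, which therefore has no $A_{U_j}$-invariants. By induction on $j$, the cohomology of $A_{U_1}\times\cdots\times A_{U_j}$ vanishes below degree $j$. Since these products are normal in $\Gamma$, we conclude that $s\leq p$.

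Every vertex of $\Delta$ lies in $T\cup U_1\cup\cdots\cup U_s$. By \eqref{eq:fmono}, this set has at most $f(d,q)+dp\leq f(d,i)$ elements.
\end{proof}

\subsection{Lower bounds}
\label{ss:lower}

Let $S$ be a disk and $n\geq2$. Let $x_1,\ldots,x_{n-1}$ be the standard free basis of the group $N_n\leq P_n$ of pushes of the last point. The braid
\[\beta_n=[\cdots[[x_1,x_2],x_3],\ldots,x_{n-1}]\]
is Brunnian. Falk--Randell \cite{FR} proved that $\gamma_c(P_n)\cap N_n=\gamma_c(N_n)$ for all $c$. So $\beta_n$ has infinite order modulo $\gamma_n(P_n)$. Since $P_n^{(\ell)}\leq\gamma_{2^\ell}(P_n)$, we have $\beta_n\notin P_n^{(\ell)}$ when $n\leq2^\ell$. This completes the proof of Theorem~\ref{thm:derived}.

\begin{proposition}
\label{pr:lower}
If $S$ is a disk and $|V|=2di$, then $H_i(B_d;\Q)^V\neq0$.
\end{proposition}

\begin{proof}
In $P_{2d}$ we have $\beta_{2d}\in B_d$ and $[B_d,B_d]\leq[\gamma_d,\gamma_d]\leq\gamma_{2d}$. So $\beta_{2d}$ is nonzero in $H_1(B_d;\Q)$.

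Divide $V$ into $i$ consecutive blocks of $2d$ points, and place a copy of $\beta_{2d}$ on each block. These copies commute, so they define a map $\Z^i\to B_d$. Let $u\in H_i(B_d;\Q)$ be the image of the fundamental class. The deletion maps to the blocks send $u$ to a cross product of nonzero classes, so $u\neq0$. Deleting any one strand kills one of the copies, and hence kills $u$. Thus $u\in H_i(B_d;\Q)^V$.
\end{proof}

\end{document}
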